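\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\PVD}{\textsc{Permutation Vertex Deletion}}
\newcommand{\GE}{\textsc{Guarded Equations}}

\begin{document}
\title{A polynomial kernel for vertex deletion to permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the problem of deleting at most $k$ vertices from a graph to obtain a permutation graph has a deterministic kernel of size polynomial in $k$. Such a kernel was known for deletion to the subclass of bipartite permutation graphs [Derbisz, 2021].
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Lewis and Yannakakis~\cite{LY}, for every nontrivial hereditary class it is NP-hard to decide whether a graph $G$ can be brought into the class by deleting at most $k$ vertices. A \emph{polynomial kernel} for such a problem is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance $(G',k')$ with $|V(G')|+k'\le k^{\mathcal O(1)}$. The sunflower lemma gives one whenever the class has finitely many minimal forbidden induced subgraphs. With infinitely many, even fixed-parameter tractability, which is a weaker property, may be out of reach: deletion to perfect graphs is W[2]-hard~\cite{HHJKV}. Two of the main positive results concern classes that exclude all long induced cycles.

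\begin{theorem}[Jansen and Pilipczuk~\cite{JP}; Agrawal, Misra, Saurabh, and Zehavi~\cite{AMSZ}]
Vertex deletion to chordal graphs and vertex deletion to interval graphs have polynomial kernels.
\end{theorem}

This paper is about \emph{permutation graphs}, the intersection graphs of segments joining two parallel lines. They are the comparability graphs of the posets of dimension at most two~\cite{DM}. The corresponding problem, \PVD, therefore includes the problem of deleting $k$ elements from a poset to make it two-dimensional. In 2020, Bo\.zyk, Derbisz, Krawczyk, Novotn\'a, and Okrasa~\cite{BDKNO} listed its parameterized complexity as open. As a step towards it, they gave a fixed-parameter algorithm for deletion to \emph{bipartite} permutation graphs. A kernel for that problem followed (see also~\cite{KMSSV}).

\begin{theorem}[Derbisz~\cite{Derbisz}]
Vertex deletion to bipartite permutation graphs has a kernel with $\mathcal O(k^{99})$ vertices.
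\end{theorem}

The only large minimal forbidden induced subgraphs for bipartite permutation graphs are cycles. For permutation graphs there are six further infinite families, three of which depend on the parity of a long path, and there are also the complements of all these graphs. This leaves the following question.

\begin{question}\label{q:main}
Does \PVD{} have a polynomial kernel?
\end{question}

Our main result answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
\PVD{} has a deterministic polynomial kernel.
\end{theorem}

The degree of our polynomial is very large, and we make no attempt to optimize it.

The proof starts from the method that Huynh and Kwon~\cite{HK}, building on Kim and Kwon~\cite{KK}, used for the Erd\H{o}s--P\'osa property of long holes. They show that every vertex either almost dominates a shortest long hole or sees only a few consecutive vertices of it. The vertices of the second kind form a tunnel. Another hole that goes deep into the tunnel must cross it, and can be rerouted inside it. We prove the same for all the large obstructions to permutation graphs. Together with a minimum cut exchange of the kind used by Cao and Marx~\cite{CM}, this gives a deletion set of size $\mathcal O(k^2)$.

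We then enlarge this set to a set $M$ such that every obstruction that still matters has many vertices in $M$. This is the \emph{redundant solution} of Agrawal et al.~\cite{AMSZ}, from whom we also take the idea of finding a vertex with no neighbor on a long path by linear algebra. Unlike them, we do not shrink the graph by reduction rules. We mark polynomially many vertices, and show that every obstruction is detected by linear equations on the left-to-right order of the marked vertices. Each equation is in force as long as a few marked vertices survive and, possibly, a certain rectangle in a drawing of $G-M$ is not cut. Finally, we show that polynomially many cuts suffice.

\subsection*{Paper Outline}
Section~\ref{sec:def} contains definitions and two theorems of Gallai. In Section~\ref{sec:form}, we derive Theorem~\ref{thm:main} from a compression result, Theorem~\ref{thm:main2}. We describe the tunnel in Section~\ref{sec:tunnel} and construct $M$ in Section~\ref{sec:red}. The vertices are marked in Section~\ref{sec:mark}, and the equations are analyzed in Section~\ref{sec:detect}. Section~\ref{sec:cuts} bounds the number of cuts and finishes the proof. Section~\ref{sec:open} lists open problems.

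\section{Basic Definitions}\label{sec:def}
Graphs are finite and simple, and we identify induced subgraphs with their vertex sets. Open and closed neighborhoods are written $N(\cdot)$ and $N[\cdot]$. Two sets are \emph{complete} (\emph{anticomplete}) if they are disjoint and all (none) of the edges between them are present. The subpath of $P$ from $x$ to $y$ is $xPy$. A \emph{hole} is an induced cycle of length at least $5$. A \emph{module} is a vertex set $K$ such that each vertex outside $K$ is complete or anticomplete to $K$. A graph is \emph{prime} if every module with at least two vertices is the whole vertex set. Paths on at least four vertices are prime.

For points $x,y$ of the plane, write $x<y$ if $x$ has the smaller first coordinate, and $x\prec y$ if both coordinates of $x$ are smaller. For sets, $A\prec B$ means that $x\prec y$ for all $x\in A$ and $y\in B$. A \emph{diagram} of a graph places its vertices in the plane, no two on a horizontal or vertical line, so that two vertices are adjacent exactly when they are incomparable under $\prec$. The permutation graphs are the graphs with a diagram, and a diagram can be found in polynomial time when there is one (see~\cite{Golumbic}). A half-turn of a diagram is a diagram of the same graph. Reflection in a horizontal line preserves $<$ and gives a diagram of the complement. Transitivity of $\prec$ gives the first of the following facts, and the first implies the second.

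\begin{enumerate}[(D1)]
\item If $C$ and $C'$ are connected and anticomplete, then $C\prec C'$ or $C'\prec C$. In particular, if $x\le w\le y$, then every path from $x$ to $y$ meets $N[w]$.
\item Every induced path $q_0\cdots q_t$, or else its reverse, is \emph{increasing}: $q_i\prec q_j$ whenever $j\ge i+2$.
\end{enumerate}

A \emph{deletion set} of $G$ is a set $X$ such that $G-X$ is a permutation graph. An \emph{obstruction} is a minimal induced subgraph that is not a permutation graph. A point of a diagram can be replaced by a small copy of any diagram, so obstructions are prime.

The \emph{forcing equations} of a graph are the following equations over $\mathbb F_2$, with a variable $\xi(x,y)$ for each ordered pair of distinct vertices:
\begin{align*}
\xi(x,y)+\xi(y,x)&=1,\\
\xi(x,y)&=\xi(z,y)\quad\text{if $xyz$ is an induced path of the graph or of its complement.}
\end{align*}
Every diagram gives a solution, in which $\xi(x,y)=1$ exactly when $x<y$. For an induced path $p_0\cdots p_t$ with $t\ge1$, the forcing equations imply the \emph{path equation}
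\[
\xi(p_0,p_1)+\xi(p_t,p_{t-1})=t \pmod 2.
\]
If two subpaths overlap in exactly one edge $xy$, then their path equations and $\xi(x,y)+\xi(y,x)=1$ add up to the path equation of their union. We use this without further comment.

An \emph{asteroidal triple} is a set of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. For such a triple, the forcing equations imply
\begin{equation}\label{eq:AT}
\xi(x,z)=\xi(y,z),\qquad \xi(y,x)=\xi(z,x),\qquad \xi(z,y)=\xi(x,y).
\end{equation}
Adding these gives $1=0$. So permutation graphs have no asteroidal triple.

Being \emph{linked} is the smallest equivalence relation on the edges of a graph that relates $xy$ and $yz$ whenever $xyz$ is an induced path. If $e$ and $f$ are linked, then two diagrams agree on the order of the ends of $e$ if and only if they do so for $f$.

\begin{theorem}[Gallai~\cite{Gallai}]\label{thm:linked}
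Two edges are linked if and only if they are contained in exactly the same modules.
\end{theorem}

The usual form of this theorem is that each class of linked edges spans a module, and that distinct classes span distinct sets. Our form follows because a module containing one edge of an induced path $xyz$ contains the other.

An \emph{arch} consists of an induced path $p_0\cdots p_t$ with $t\ge4$, its \emph{spine}, and two further vertices $a$ and $b$, its \emph{hubs}, which may coincide. The hubs are adjacent to $p_1,\dots,p_{t-1}$. The pairs $ap_0$ and $bp_t$ are not edges, and if $a\ne b$, then $ap_t$ and $bp_0$ are edges. The \emph{frame} is $\{a,b,p_0,p_1,p_{t-1},p_t\}$.

The forcing equations of the frame give $\xi(p_0,p_1)=\xi(a,p_1)$ and $\xi(p_t,p_{t-1})=\xi(b,p_{t-1})$. If $ab$ is not an edge, they give $\xi(a,p_1)=\xi(b,p_1)=\xi(b,p_{t-1})$. If it is, they give $\xi(a,p_1)=\xi(a,p_t)=\xi(a,b)$ and $\xi(b,p_{t-1})=\xi(b,p_0)=\xi(b,a)$. These chains show that $p_0p_1$, $p_1a$, and $p_{t-1}p_t$ are linked in the frame, and they yield the \emph{frame equation}
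\[
\xi(p_0,p_1)+\xi(p_t,p_{t-1})=\begin{cases}1&\text{if $ab$ is an edge,}\\0&\text{otherwise.}\end{cases}
\]
An arch is \emph{twisted} if its frame equation contradicts the path equation of its spine. A \emph{crowned arch} is an arch with one more vertex $s$, the \emph{crown}, whose neighbors are exactly the hubs. In a crowned arch, $\{p_0,s,p_t\}$ is an asteroidal triple. Holes, twisted arches, and crowned arches are not permutation graphs.

A graph is a permutation graph exactly when it and its complement are comparability graphs~\cite{DM}. Gallai's list of minimal non-comparability graphs thus gives the following.

\begin{theorem}[Gallai~\cite{Gallai}]\label{thm:list}
Every obstruction with more than $10$ vertices is a hole, a twisted arch, a crowned arch, or the complement of one of these.
\end{theorem}

\section{A Compressed Formulation}\label{sec:form}
An instance of \GE{} consists of a set $Z$, an integer $k$, and a list of linear equations over $\mathbb F_2$. Each equation comes with a list of subsets of $Z$, its \emph{guards}. A set $X\subseteq Z$ \emph{disables} an equation if it contains one of its guards. The question is whether there is a set $X\subseteq Z$ of size at most $k$ such that the equations not disabled by $X$ are consistent.

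\begin{theorem}\label{thm:main2}
An instance $(G,k)$ of \PVD{} can be transformed in deterministic polynomial time into an equivalent instance of \GE{} of size polynomial in $k$.
\end{theorem}

The main theorem follows by a standard argument~\cite{BTY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\GE{} is in NP, and \PVD{} is NP-hard~\cite{LY}. So there is a polynomial-time reduction from the former to the latter. Apply it to the output of Theorem~\ref{thm:main2}.
\end{proof}

From now on we assume that $1\le k\le|V(G)|$.

\section{Structure Relative to a Tight Obstruction}\label{sec:tunnel}
An obstruction $W$ in $G$ is \emph{tight} if every induced subgraph of $G$ with fewer than $|W|$ vertices, at most two of them outside $W$, is a permutation graph. To test this, it suffices to try all ways of adding $j\le2$ vertices to $W$ and removing $j+1$ of its vertices. A failed test gives a smaller obstruction. Hence a tight obstruction can be found in polynomial time, unless $G$ is a permutation graph.

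In this section, $W$ is a tight obstruction with more than $100$ vertices. Complementing $G$ does not change its deletion sets, so by Theorem~\ref{thm:list} we assume that $W$ is a hole, a twisted arch, or a crowned arch. Let $P=p_0\cdots p_t$ be its spine or, if $W$ is a hole, a path obtained by deleting one vertex. Let $P'=p_2Pp_{t-2}$. By tightness, $P'$ together with any two vertices induces a permutation graph.

\subsection{Dominating vertices}
Let $D$ be the set of vertices complete to $P'$. It takes the place of the set of almost dominating vertices in~\cite{HK}.

\begin{lemma}\label{lem:local}
If $v\notin D$, then the neighbors of $v$ on $P'$ lie among eight consecutive vertices.
\end{lemma}
\begin{proof}
Suppose not. Then $v\notin W$. By (D1) and (D2), applied to $P'+v$, the vertex $v$ is adjacent to five consecutive vertices of $P'$. As $v\notin D$, we may assume by symmetry that, for some $i\ge3$, it is adjacent to $p_i,\dots,p_{i+4}$ but not to $p_{i-1}$. We find two vertices of $W$ whose deletion from $W+v$ does not leave a permutation graph. This contradicts tightness.

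If $W$ is a hole, then $\{p_{i-3},p_{i-1},p_{i+1}\}$ is an asteroidal triple of $W+v-\{p_{i+2},p_{i+3}\}$.

Let $W$ be a crowned arch. If $vs$ is not an edge, then $\{p_0,s,p_t\}$ is an asteroidal triple of $W+v-\{p_{i+1},p_{i+2}\}$. Otherwise, the paths $svp_{i+1}Pp_t$, $sbp_{i-1}$, and $p_{i-1}Pp_t$ show that $\{p_{i-1},s,p_t\}$ is an asteroidal triple of $W+v-\{p_0,p_1\}$.

Let $W$ be a twisted arch. If $v$ has a non-neighbor on $P$ after $p_i$, let $p_j$ be the first one. Then $p_{i-1}Pp_j$ is the spine of an arch with the single hub $v$. Otherwise, let $j=t$. Then $p_{i-1}Pp_j$ is the spine of an arch with hubs $v$ and $b$. In both cases the new arch is smaller than $W$, so it is not twisted. Its frame equation is therefore the path equation of $p_{i-1}Pp_j$. Hence the forcing equations of $W+v-\{p_{i+1},p_{i+2}\}$ imply both the path equation of $P$ and the frame equation of $W$, and are inconsistent.
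\end{proof}

For $p_i\in P'$, let $\lambda(p_i)=i$. For $v\in N(P')\setminus D$, let $\lambda(v)$ be the least index of a neighbor of $v$ on $P'$. Let $h=\lfloor t/10\rfloor-2$, and define the \emph{layers}
\[
L_j=\{v\in N[P']\setminus D:10j\le\lambda(v)\le 10j+9\}\qquad(1\le j\le h).
\]
The set $P\cap L_j$ is a path on ten vertices that dominates $L_j$. At most $33$ vertices of $W$ lie in no layer.

\begin{lemma}\label{lem:layers}
Every layer is complete to $D$. If $1<j<h$, then $N(L_j)\subseteq D\cup L_{j-1}\cup L_{j+1}$.
\end{lemma}
\begin{proof}
Let $v$ lie in a layer, let $i=\lambda(v)$, and let $w\neq v$. Take a diagram of $P'+v+w$ in which $P'$ is increasing. By Lemma~\ref{lem:local} and (D1), $p_{i-2}\prec v\prec p_{i+9}$. If $w\in D$, then the path $p_{i-2}wp_{i+9}$ meets $N[v]$, so $w$ is adjacent to $v$. If $w\in N(v)\setminus D$, then neither $w\prec p_{i-2}$ nor $p_{i+9}\prec w$, so $N[w]$ meets $p_{i-2}Pp_{i+9}$. Thus $\lambda(w)$ is defined, and Lemma~\ref{lem:local} gives $|\lambda(w)-i|\le9$.
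\end{proof}

\subsection{Crossing a stretch}
A \emph{stretch} is a union of consecutive layers that induces a permutation graph. Fix a stretch $T$ with $g\ge29$ layers, renumbered as $L_1,\dots,L_g$. Write $L[i,j]=L_i\cup\dots\cup L_j$, and let
\[
R=L[14,g-13],\qquad Z_T=P\cap\bigl(L[1,14]\cup L[g-13,g]\bigr).
\]
Let $S_T\subseteq R$ be a smallest set meeting all paths of $G[R]$ from $L_{14}$ to $L_{g-13}$. It is nonempty, and it can be found by a flow computation.

\begin{lemma}\label{lem:cross}
If an obstruction $W'$ meets $R$, then one of the following holds.
\begin{enumerate}[(i)]
\item $W'\cap R$ is a single vertex $w$, and $W'-w+z$ is an obstruction for some $z\in Z_T\setminus R$.
\item $W'$ is a hole, a twisted arch, or a crowned arch, and $W'\cap D$ is its set of hubs. Some component $K$ of $W'\cap T$ contains $W'\cap L[3,g-2]$ and is a path from $L_1$ to $L_g$. Unless $W'$ is a hole, $K$ consists of internal vertices of the spine.
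\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=L[11,g-10]$. Suppose first that no component of $W'\cap T$ meets both $J$ and $L_1\cup L_g$. By Lemma~\ref{lem:layers}, the union of the components that meet $J$ is a module of $W'$. Since $W'$ is prime and $W'\not\subseteq T$, this module is a single vertex $w$. Every $z\in P\cap L_{12}$ has the same neighbors in $W'-w$ as $w$ does, namely $W'\cap D$. So (i) holds.

Now let $K$ be a component meeting both sets. It has diameter at least $10$, so $W'$ has at least $11$ vertices and an independent set of size $6$. Holes, twisted arches, and crowned arches have no clique of size $5$. So by Theorem~\ref{thm:list}, $W'$ is one of these graphs and not a complement.

A hub has at most two non-neighbors in $W'$, so a connected induced subgraph of $W'$ containing a hub has diameter at most $4$. Hence $K$ is a subpath of the spine or of the hole. By Lemma~\ref{lem:layers}, the hubs lie in $D$. As $D$ is complete to $T$, no other vertex of $W'$ lies in $D$, and the ends of the spine are not in $T$. Thus each end of $K$ has a neighbor outside $T\cup D$, and lies in $L_1\cup L_g$.

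By (D1) and (D2), $G[T]$ has a diagram with $L_i\prec L_j$ whenever $j\ge i+2$. By (D2), a vertex of $K\cap J$ lies between the ends of $K$. So one end is in $L_1$ and the other is in $L_g$. By (D1), $K$ dominates $L[3,g-2]$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:exchange}
If a minimum deletion set $X$ meets $R$ and avoids $Z_T$, then $(X\setminus R)\cup S_T$ is a minimum deletion set.
\end{lemma}
\begin{proof}
Every obstruction $W'$ disjoint from $X\setminus R$ meets $R$. Outcome (i) of Lemma~\ref{lem:cross} would give an obstruction disjoint from $X$. So (ii) holds, and $K$ meets $S_T$. Therefore $(X\setminus R)\cup S_T$ is a deletion set.

It remains to show that $|S_T|\le|X\cap R|$. If not, then $R\setminus X$ contains a path from $L_{14}$ to $L_{g-13}$. Its union with $Z_T\cap L[4,g-3]$ is a connected set $C$ disjoint from $X$. As $X$ is minimum, an obstruction $W'$ as above exists. Let $K_1$ be the initial segment of $K$ up to its first vertex in $L_4$, and let $K_2$ be the final segment from its last vertex in $L_{g-3}$. The set $K_1\cup C\cup K_2$ is connected and avoids $X$. Let $K'$ be a shortest path in it between the ends of $K$.

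The ends of $K$ have no neighbor in $C$, so $K$ and $K'$ have the same first and last edges. Their path equations hold in a diagram of $G[T]$, so their lengths have the same parity. The hubs of $W'$ are complete to $C$, and the other vertices of $W'\setminus K$ are anticomplete to $C$. Replacing $K$ by $K'$ thus gives a hole, a twisted arch, or a crowned arch in $G-X$, a contradiction.
\end{proof}

\section{A Redundant Deletion Set}\label{sec:red}
We use the tunnel to find a small set that meets some minimum deletion set.

\medskip
\textbf{Algorithm. (One round)}
\begin{enumerate}
\item Find a tight obstruction $W$. If $|W|\le100$, return $Y=W$.
\item Scan the layers of $W$ in order, adding them to an initially empty stretch. When a layer cannot be added, call it a \emph{break} and start a new empty stretch after it.
\item If there are more than $k$ breaks, reject.
\item Put in $Y$ all vertices of $W$ that do not lie in a stretch with at least $29$ layers. For each stretch $T$ with at least $29$ layers, add $Z_T$ and one vertex of $S_T$. Return $Y$.
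\end{enumerate}

\begin{proposition}\label{prop:approx}
In polynomial time, we can either conclude that $G$ has no deletion set of size at most $k$, or find one of size at most $605k^2$.
\end{proposition}
\begin{proof}
Each break together with the stretch before it contains an obstruction, and these obstructions are disjoint. So rejection is correct. Otherwise $|Y|\le33+10k+281(k+1)\le605k$. Every deletion set meets $W$, so Lemma~\ref{lem:exchange} shows that some minimum deletion set meets $Y$. Deleting $Y$ therefore lowers the minimum size of a deletion set. Repeat until a permutation graph remains, and reject if $k$ rounds do not suffice.
\end{proof}

\begin{lemma}\label{lem:red}
In polynomial time, we can either conclude that $G$ has no deletion set of size at most $k$, or find a deletion set $M$ of size $\mathcal O(k^{64})$ with the following property. For every deletion set $X$ with $|X|\le k$ and every $U\subseteq M\setminus X$ with $|U|\le31$, the set $M\setminus U$ is a deletion set.
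\end{lemma}
\begin{proof}
Given $U\subseteq V(G)$, replace each vertex of $U$ by $605k^2+1$ twins and apply Proposition~\ref{prop:approx}. Adding twins preserves permutation graphs, so rejection means that no deletion set of $G$ of size at most $k$ avoids $U$. Otherwise the output misses a copy of each vertex of $U$. Its intersection with $V(G)\setminus U$ is then a deletion set of $G$, which we call $A(U)$.

Reject if $A(\emptyset)$ is undefined. Otherwise start by visiting $\emptyset$. Whenever we visit a set $U$ with $|U|<31$ and $A(U)$ defined, we also visit $U\cup\{u\}$ for every $u\in A(U)$. Let $M$ be the union of the sets $A(U)$ over all visited $U$ for which they are defined.

Let $X$ and $U$ be as in the statement, and let $U'$ be a maximal visited subset of $U$. The set $A(U')$ is defined because $X$ avoids $U'$. By maximality, $A(U')\subseteq M\setminus U$.
\end{proof}

Fix such a set $M$, and let $V_0=V(G)\setminus M$. For $U\subseteq M$, let $G_U=G[V_0\cup U]$. We call $U$ \emph{admissible} if $G_U$ is a permutation graph. A set $X\subseteq V(G)$ is \emph{plausible} if $|X|\le k$ and every subset of $M\setminus X$ of size at most $31$ is admissible. By Lemma~\ref{lem:red}, every deletion set of size at most $k$ is plausible.

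\section{Marking Vertices}\label{sec:mark}
All our marking uses one lemma. It is a version of the linear-algebraic construction of representative families~\cite{Lovasz,Marx}.

\begin{lemma}\label{lem:select}
Let $c$ be fixed. Given a list of $c$-tuples of vertices and a vector $\phi(F)\in\{0,1\}^N$ for each tuple $F$, we can select at most $N(k+1)^c$ tuples in polynomial time so that the following holds. For every set $X$ of at most $k$ vertices and every linear map $\psi:\mathbb Q^N\to\mathbb Q$, the first tuple $F$ that avoids $X$ and has $\psi(\phi(F))\ne0$ is selected, if it exists.
\end{lemma}
\begin{proof}
Identify the vertices with $1,\dots,|V(G)|$. To $F=(x_1,\dots,x_c)$ assign the vector
\[
\phi(F)\otimes\bigotimes_{i=1}^c(1,x_i,\dots,x_i^k),
\]
and select $F$ if this vector is not in the rational span of the earlier ones. The number $\psi(\phi(F))\prod_i\prod_{y\in X}(x_i-y)$ is a linear function of the vector. So the first tuple for which it is nonzero is selected.
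\end{proof}

When no vector is specified we take $\phi=1$, so that the first tuple avoiding $X$ is selected. When no order is specified, the order is arbitrary. Each of the two algorithms below is run both for $G$ and for its complement, with the same set $M$.

\medskip
\textbf{Algorithm. (First marking)}

For each admissible $U$ with $|U|\le21$, fix a diagram of $G_U$. For this diagram and for its half-turn, and for all $u,v\in U$ with $u\prec v$, apply Lemma~\ref{lem:select} to two lists.
\begin{enumerate}[(T1)]
\item The triples $(a,x,y)$ of vertices of $G_U$ such that $a\in N(u)\cap N(v)$, $\{x,y\}\prec u$, $xy$ is an edge, and $ax$ is not. They are sorted by the position of $y$, from right to left.
\item The vertices $z\in V_0$ with $u\prec z\prec v$. For $m,m'\in M$, let $\phi_{m,m'}(z)$ be $1$ if $G_{\{m,m'\}}-N[z]$ contains a path from $m$ to $m'$, and $0$ otherwise. The vector $\phi(z)$ lists all products of at most five of these numbers, including the empty product.
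\end{enumerate}

The vertices of $M$ and of the selected tuples are the \emph{terminals}. A \emph{region} is a set of the form
\[
V(G)\setminus N[w]\qquad\text{or}\qquad\bigl(N(a)\cap N(b)\bigr)\setminus\bigl(N(u)\cap N(v)\bigr),
\]
where $w,a,b,u,v$ are terminals, not necessarily distinct.

\medskip
\textbf{Algorithm. (Second marking)}

For each ordered pair $(x,y)$ of distinct nonadjacent terminals such that $U=\{x,y\}\cap M$ is admissible, take a diagram of $G_U$ with $x\prec y$. For each region $R$, apply Lemma~\ref{lem:select} to the following lists of tuples of vertices of $R\cap V_0$.
\begin{enumerate}
\item For each $1\le c\le6$, the tuples $(x_1,\dots,x_c)$ such that $xx_1\cdots x_cy$ is a path.
\item The tuples $(x_1,\dots,x_4)$ such that $xx_1\cdots x_4$ is a path, sorted by the position of $x_4$, from right to left.
\end{enumerate}

The terminals and the vertices of the newly selected tuples are \emph{marked}. Let $B$ be the set of marked vertices. Its size is polynomial in $k$, and it is computed in polynomial time.

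A \emph{run} of a path $Q$ is a maximal subpath consisting of internal vertices of $Q$ that lie in $V_0$. We call $Q$ \emph{well marked} if it is induced, its ends are terminals, and the first three and last three vertices of each run are marked.

\begin{lemma}\label{lem:well}
Let $X$ be plausible, $x,y\notin X$ be distinct terminals, $R$ be a region, and $M'\subseteq M$. If some path from $x$ to $y$ has its interior in $(R\cap(V_0\cup M'))\setminus X$, then some well marked path from $x$ to $y$ does.
\end{lemma}
\begin{proof}
First let $M'=\emptyset$. Let $q_0\cdots q_n$ be a shortest path from $x$ to $y$ in $H=G[((R\cap V_0)\setminus X)\cup\{x,y\}]$. The case $n=1$ is trivial. If $2\le n\le7$, then list (1) gives a shortest path of $H$ from $x$ to $y$ whose vertices are all marked.

Let $n\ge8$. List (2) gives a marked path $xx_1\cdots x_4$ in $H$ with $q_4\le x_4$. Also $x\prec q_4$ by (D2), so this path meets $N[q_4]$ by (D1). In the same way, a marked path of $H$ starting at $y$ meets $N[q_{n-4}]$. The union of these two paths and $q_4\cdots q_{n-4}$ is connected. Its unmarked vertices are at distance at least $4$ from both $x$ and $y$ in $H$. So any induced path from $x$ to $y$ in this union is well marked.

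For general $M'$, take an induced path as in the statement with the fewest internal vertices in $M$. Cut it into pieces at these vertices, and replace each piece using the first case. A repeated vertex or a chord in the resulting walk would let us skip one of its internal vertices in $M$. So the walk is an induced path, and it is well marked.
\end{proof}

\section{Detecting Obstructions}\label{sec:detect}
Fix a diagram of $G[V_0]$, and let $\xi_0$ be the corresponding solution of its forcing equations. A \emph{demand} is a tuple $\delta=(x_1,x_3,y_3,y_1)$ of vertices of $B\cap V_0$ with $x_1\prec x_3\prec y_3\prec y_1$ in this diagram. Let
\[
\Gamma_\delta=\{z\in V_0:x_1\prec z\prec y_1\}.
\]
The demand is \emph{open} for a set $X$ if $X$ avoids its four vertices and $\Gamma_\delta\setminus X$ contains a path from $x_3$ to $y_3$.

Let $\Sigma(X)$ consist of the forcing equations of $G[B\setminus X]$ and the following equations for each open demand $\delta$.
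\begin{enumerate}[(E1)]
\item $\xi(x_3,w)=\xi(y_3,w)$, for each $w\in B\setminus X$ that is anticomplete to the component of $G[\Gamma_\delta]$ containing $x_3$.
\item $\xi(x_1,x_2)+\xi(y_1,y_2)=\xi_0(x_1,x_2)+\xi_0(y_1,y_2)$, for all $x_2,y_2\in(B\cap V_0)\setminus X$ such that $x_1x_2x_3$ and $y_1y_2y_3$ are paths and neither $x_1y_2$ nor $y_1x_2$ is an edge.
\end{enumerate}
We define demands and their equations in the same way for the complement of $G$, using the reflected diagram, and include these equations in $\Sigma(X)$ too. So there are two \emph{kinds} of demands. The goal of this section is the following result.

\begin{proposition}\label{prop:detect}
A plausible set $X$ is a deletion set if and only if $\Sigma(X)$ is consistent.
\end{proposition}

For the forward direction, take $\xi$ from a diagram of $G-X$. Then (E1) holds by (D1). For (E2), take a shortest path from $x_1$ to $y_1$ in $\{x_1,x_2,y_2,y_1\}\cup(\Gamma_\delta\setminus X)$. Its first and last edges are $x_1x_2$ and $y_2y_1$, and both $\xi$ and $\xi_0$ satisfy its path equation. The complement is treated in the same way.

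For the converse, fix a plausible set $X$ such that $\Sigma(X)$ is consistent.

\begin{lemma}\label{lem:implied}
The system $\Sigma(X)$ implies the path equation of every well marked path of $G-X$. Moreover, no three terminals form an asteroidal triple of $G-X$.
\end{lemma}
\begin{proof}
Let $Q$ be a well marked path of $G-X$. Call a run \emph{long} if it has an unmarked vertex. A long run has at least seven vertices, and we write it as $x_1x_2x_3\cdots y_3y_2y_1$ so that it is increasing in the diagram of $G[V_0]$. Then $\delta=(x_1,x_3,y_3,y_1)$ is an open demand, and (E2) gives the path equation of the run. Every three-vertex subpath of $Q$ that is not inside a long run is marked, so its path equation is a forcing equation. Adding up proves the first statement.

Suppose that a terminal $w\notin X$ is anticomplete to $Q$. For a long run as above, let $C$ be the component of $G[\Gamma_\delta]$ containing $x_3$. Take a diagram of $G_{\{w\}\cap M}$ in which the run is increasing. By (D1), $x_1\prec C\prec y_1$ there, and either $w\prec x_1$ or $y_1\prec w$. So $w$ is anticomplete to $C$, and (E1) applies. Together with the forcing equations, this shows that $\Sigma(X)$ implies $\xi(x,w)=\xi(y,w)$ for the ends $x,y$ of $Q$.

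For an asteroidal triple of terminals, Lemma~\ref{lem:well} lets us choose all three paths well marked. Then $\Sigma(X)$ implies~\eqref{eq:AT} and is inconsistent.
\end{proof}

Suppose for a contradiction that $G-X$ has an obstruction. Choose one, $W$, with $|W\cap M|$ minimum. Since $X$ is plausible, $|W\cap M|\ge32$. Let
\[
G'=G_{W\cap M}-X.
\]
By the choice of $W$, the graph $G'-m$ is a permutation graph for every $m\in W\cap M$.

Our construction is symmetric under complementation, so we may assume that $W$ is a hole, a crowned arch, or a twisted arch. In a hole, three pairwise nonadjacent vertices of $M$ form an asteroidal triple, contrary to Lemma~\ref{lem:implied}. So $W$ has a spine $P=p_0\cdots p_t$, hubs $a$ and $b$, and possibly a crown $s$.

\begin{lemma}\label{lem:order}
Let $P_1$ and $P_2$ be anticomplete initial and final segments of $P$, each with at least three vertices. Consider a diagram of an induced subgraph of $G$ that contains $P_1$, $P_2$, and $W\setminus P$. Up to a half-turn, both segments are increasing and $P_1\prec P_2$. If there is a crown, then also $P_1\prec s\prec P_2$.
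\end{lemma}
\begin{proof}
Omit $s$ below if it does not exist. The set $P_2\cup\{a,p_2,s\}$ is connected and anticomplete to $p_0$, so we may assume that $p_0\prec P_2\cup\{a,p_2,s\}$. Since $p_0\prec p_t$, the symmetric argument gives $P_1\cup\{b,p_{t-2},s\}\prec p_t$. Now apply (D1) and (D2).
\end{proof}

Let $m_1,\dots,m_n$ be the vertices of $M$ on $p_2Pp_{t-2}$, in order. Then $n\ge25$. Put
\[
u=m_7,\qquad v=m_{n-6},\qquad U=(W\cap M)\setminus\{m_8,\dots,m_{n-7}\}.
\]
We have $|U|\le21$, so $U$ is admissible. By Lemma~\ref{lem:order}, in one of the two diagrams of $G_U$ used in the first marking, $p_0Pu$ and $vPp_t$ are increasing and $p_0Pu\prec vPp_t$. We work in this diagram unless we name another one.

\subsection{Crowned arches}
Suppose that $W$ is a crowned arch. We first replace the crown by a terminal.

\begin{lemma}\label{lem:crown}
Some terminal $z\in V(G_U)\setminus X$ is anticomplete to $P$ and satisfies $u\prec z\prec v$.
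\end{lemma}
\begin{proof}
We have $u\prec s\prec v$. If $s\in M$, take $z=s$. Otherwise $s$ is in list (T2). For $z$ in this list and $1\le i<n$, put $\varepsilon_i=\phi_{m_i,m_{i+1}}(z)$. If $\varepsilon_i=0$, then $N[z]$ meets $m_iPm_{i+1}$. The expression
\[
1-\sum_{i=5}^{n-1}\varepsilon_{i-4}\varepsilon_{i-3}\varepsilon_{i-2}\varepsilon_{i-1}(1-\varepsilon_i)
\]
is a linear function of $\phi(z)$, and it equals $1$ for $z=s$. By Lemma~\ref{lem:select}, it is nonzero for some terminal $z\notin X$ in the list. Fix this $z$. Since $u\prec z\prec v$, it is anticomplete to $p_0Pm_5$ and $m_{n-4}Pp_t$. In particular, $\varepsilon_1=\dots=\varepsilon_4=1$.

Suppose that some $\varepsilon_i$ is $0$, and take the least such $i$. It contributes $1$ to the sum, so another index $j$ contributes as well, and $j\ge i+5$. Then $N[z]$ contains a vertex $y$ of $m_iPm_{i+1}$ and a vertex $y'$ of $m_jPm_{j+1}$, but does not contain $m_{j-2}$. The connected set $\{y,z,y'\}$ is anticomplete to $m_{j-2}$. However, by (D2), $m_{j-2}$ lies between $y$ and $y'$ in a diagram of $G'-m_1$. This contradicts (D1).

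So every $\varepsilon_i$ is $1$. For $3\le i\le n-3$, let $U'=\{m_{i-2},\dots,m_{i+3}\}$, and take a diagram of $G_{U'}$ with $m_{i-2}\prec m_iPm_{i+1}\prec m_{i+3}$. The graph $G_{U'}-N[z]$ has a path from $m_{i-2}$ to $m_{i+3}$. By (D1), $z\prec m_{i-2}$ or $m_{i+3}\prec z$ in this diagram. Hence $z$ is anticomplete to $m_iPm_{i+1}$, and therefore to all of $P$.
\end{proof}

The triple $(a,p_0,p_1)$ is in list (T1) and avoids $X$. Let $(a',x,y)$ be the first triple of that list avoiding $X$. Its vertices are terminals, and $p_1\le y<u$, so $p_1Pu$ meets $N[y]$. The half-turn gives a corresponding triple $(b',x',y')$ at the other end. With $z$ from Lemma~\ref{lem:crown}, we have
\[
\{x,y\}\prec u\prec z\prec v\prec\{x',y'\}.
\]
The set $P\cup\{x,y,x',y'\}$ is connected and anticomplete to $z$. By (D1), applied to the path $ua'v$, the vertex $z$ is adjacent to $a'$. So $vPp_t\cup\{z,a',x',y'\}$ is connected, and it is anticomplete to $x$. Symmetrically, $z$ and $x$ are joined by a path avoiding $N[x']$. Thus the terminals $x,z,x'$ form an asteroidal triple of $G-X$, contrary to Lemma~\ref{lem:implied}.

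\subsection{Twisted arches}
Now $W$ is a twisted arch. Its minimality gives a tunnel again, this time with the vertices $m_j$ as bottlenecks. For $j\ge i+3$, let $P(i,j)$ be the interior of $m_iPm_j$. We call the vertices and edges of $P-m_iPm_j$ \emph{$(i,j)$-outer}.

\begin{lemma}\label{lem:module}
If $j\ge i+3$, then $G'-\{m_i,m_j\}$ has a module $K$ with $K\cap P=P(i,j)$. Consequently, a vertex of $G'-P$ with a neighbor in $P(i,j)$ and an $(i,j)$-outer neighbor is complete to $P(i,j)$.
\end{lemma}
\begin{proof}
Let $H=G'-\{m_i,m_j\}$, let $e$ be an edge of $P(i,j)$, and let $K$ be the smallest module of $H$ containing $e$. By Theorem~\ref{thm:linked}, $P(i,j)\subseteq K$. The graph $H$ contains the frame, so all outer edges are linked in $H$ to $p_0p_1$ and $p_1a$. A module containing an outer edge therefore contains $p_0$ and $a$. It then contains $P(i,j)$, whose vertices are adjacent to $a$ but not to $p_0$.

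Suppose that $K$ contains an outer vertex. This vertex has an outer neighbor, which is anticomplete to $P(i,j)$ and so lies in $K$. Hence $K$ contains an outer edge. By Theorem~\ref{thm:linked}, $e$ is linked in $H$ to the outer edges. So $G'-m_i$ and $G'-m_j$ have diagrams that agree on $p_0p_1$, $e$, and $p_{t-1}p_t$. The second satisfies the path equation of the subpath of $P$ from $p_0p_1$ to $e$. The first satisfies that of the subpath from $e$ to $p_{t-1}p_t$. So both satisfy the path equation of $P$. They also satisfy the frame equation, which is impossible.

A vertex as in the last statement is not in $K$, since its outer neighbor is anticomplete to $K$. It has a neighbor in $K$, so it is complete to $K$.
\end{proof}

Let $D'$ be the set of common neighbors of $u$ and $v$ in $G'$. It is disjoint from $P$.

\begin{lemma}\label{lem:bottle}
The set $D'$ is complete to $P(1,n)$. For $10\le j\le18$, the vertex $m_j$ separates $u$ from $v$ in $G'-D'$.
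\end{lemma}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:module} to $P(1,9)$ and to $P(8,n)$.

Suppose that $G'-D'-m_j$ has an induced path from $u$ to $v$. By Lemma~\ref{lem:order}, $G'-m_j$ has a diagram with $m_1\prec u\prec v$. So the path avoids $m_1$, by (D2). It starts in the module $K$ that Lemma~\ref{lem:module} gives for $P(1,j)$, and it ends outside $K$. Its first vertex $y$ outside $K$ is complete to $P(1,j)$. Thus $y\notin P$, and $y$ is adjacent to $u$ and $m_{j-1}$. By Lemma~\ref{lem:module}, $y$ is complete to $P(j-2,n)$, which contains $v$. So $y\in D'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:newarch}
The graph $G'$ contains a twisted arch whose frame is marked and whose spine is well marked.
\end{lemma}
\begin{proof}
Let $x_0$ be the last vertex of $p_0Pu$ that has a non-neighbor $a_0\in D'\cap V(G_U)$. It exists because $ap_0$ is not an edge. Let $y_0$ be its successor on $P$. By Lemma~\ref{lem:bottle}, $x_0$ does not come after $m_1$, so $(a_0,x_0,y_0)$ is in list (T1). Let $(a',x,y)$ be the first triple of that list avoiding $X$. Its vertices are terminals, $a'\in D'\cap V(G_U)$, and $y_0Pu$ meets $N[y]$ by (D1). Define $y_0'$ and $(b',x',y')$ symmetrically at the other end. The path $y_0Py_0'$ lies in the region
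\[
R=\bigl(N(a')\cap N(b')\bigr)\setminus\bigl(N(u)\cap N(v)\bigr).
\]

Let $q=x$ if $y\in R$, and $q=y$ otherwise. Define $q'$ symmetrically. Since $q\prec u\prec v\prec q'$, neither $q$ nor $q'$ is in $D'$. Each is nonadjacent to at least one of $a'$ and $b'$. They are joined by a path of $G'$ with interior in $R$. Lemma~\ref{lem:well}, with $M'=W\cap M$, gives such a path $Q$ that is well marked.

For $10\le j\le18$, the graph $G'-D'-m_j$ connects $q$ to $u$ and $q'$ to $v$. By Lemma~\ref{lem:bottle}, $Q$ contains $m_j$, and the part of $Q$ after $m_j$ lies in the component of $v$. The vertices $m_1,\dots,m_{j-1}$ lie in the component of $u$. So $Q$ visits $m_{10},\dots,m_{18}$ in order, and $m_{10}Qm_{18}$ avoids $m_1$.

If one of $a',b'$ is nonadjacent to both ends of $Q$, take it as a single hub, and otherwise take both. This gives an arch with spine $Q$ and a marked frame. It remains to show that it is twisted.

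Take $\xi_1$ and $\xi_2$ from diagrams of $G'-m_1$ and $G'-m_{14}$, respectively. Choose edges $e$ of $m_{10}Pm_{13}$ and $f$ of $m_{15}Pm_{18}$. Suppose that $\xi_1$ and $\xi_2$ agree on both edges or on neither. Then $\xi_2$, like $\xi_1$, satisfies the path equation of the subpath of $P$ from $e$ to $f$. It then satisfies that of $P$, although $W$ is twisted. So they agree on exactly one of $e$ and $f$.

Choose edges $e'$ of $m_{10}Qm_{13}$ and $f'$ of $m_{15}Qm_{18}$. The paths $m_{10}Pm_{13}$ and $m_{10}Qm_{13}$ are prime and share two vertices. So a module of $G'-\{m_1,m_{14}\}$ that contains an edge of either path contains both paths. By Theorem~\ref{thm:linked}, $e'$ is linked to $e$ in this graph, and likewise $f'$ is linked to $f$. Hence $\xi_1$ and $\xi_2$ agree on exactly one of $e'$ and $f'$.

Since $\xi_1$ satisfies the path equation of the subpath of $Q$ from $e'$ to $f'$, the solution $\xi_2$ violates it. Thus $\xi_2$ violates the path equation of $Q$. It satisfies the frame equation of the new arch, whose frame avoids $m_{14}$. So the new arch is twisted.
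\end{proof}

The system $\Sigma(X)$ implies the frame equation of this arch and, by Lemma~\ref{lem:implied}, the path equation of its spine. This contradiction completes the proof of Proposition~\ref{prop:detect}.

\section{Moving the Cuts}\label{sec:cuts}
We return to the fixed diagram of $G[V_0]$. All auxiliary points below avoid the horizontal and vertical lines through the vertices. Let $\delta=(x_1,x_3,y_3,y_1)$ be a demand and let $z$ be a point with $x_3\prec z\prec y_3$. The \emph{cut} $C(\delta,z)$ is the set of vertices of $\Gamma_\delta$ that are incomparable with $z$. These cuts correspond to the scanlines of Bodlaender, Kloks, and Kratsch~\cite{BKK}.

Every path from $x_3$ to $y_3$ in $\Gamma_\delta$ meets every cut of $\delta$. Conversely, by (D1), the components of $G[\Gamma_\delta\setminus X]$ are linearly ordered by $\prec$, and a point can be placed between any two consecutive ones. So if $X$ avoids the four vertices of $\delta$, then $\delta$ is open exactly when $X$ contains no cut of $\delta$.

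Cuts for the other kind of demand are defined in the reflected diagram. For both kinds, $\Gamma_\delta$ is the set of vertices in an open rectangle, and $C(\delta,z)$ is its part in two opposite quadrants at $z$. The pair of quadrants depends only on the kind.

\begin{lemma}\label{lem:cuts}
In polynomial time, we can list for each demand a number of cuts polynomial in $k$, each of size at most $k$, with the following property. For every set $X$ of at most $k$ vertices there is a set $X'$ such that $|X'|\le|X|$, $X'\cap B=X\cap B$, and every demand with a cut in $X$ has a listed cut in $X'$.
\end{lemma}
\begin{proof}
For $A\subseteq V_0$, the horizontal and vertical lines through $A$ divide the plane into open \emph{$A$-cells}. Obtain $A^+$ from $A$ by adding the $k+1$ leftmost, rightmost, highest, and lowest vertices of each $A$-cell, or all its vertices if it has fewer. Let $A_0=B\cap V_0$, $A_1=A_0^+$, and $A_2=A_1^+$. These sets have size polynomial in $k$.

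Let $A\supseteq A_0$, and let $z$ and $z'$ lie in a common $A^+$-cell inside the $A$-cell $\kappa$. We claim that
\begin{equation}\label{eq:cell}
|C(\delta,z)|\le k\quad\Longrightarrow\quad C(\delta,z)\setminus\kappa=C(\delta,z')\setminus\kappa\subseteq A^+.
\end{equation}
The two cuts agree on $A^+$. Consider an $A$-cell $\kappa'\ne\kappa$ in the rectangle of $\delta$. If it shares neither a row nor a column with $\kappa$, then both cuts contain all its vertices or both contain none. In the first case it has at most $k$ vertices, all in $A^+$. If it shares a column with $\kappa$, then $C(\delta,z)$ takes its vertices on one side of the vertical line through $z$. There are at most $k$ of them. So they, and the next vertex of $\kappa'$ on the other side if there is one, belong to $A^+$. Hence $C(\delta,z')$ takes the same vertices. Rows are symmetric, and~\eqref{eq:cell} follows.

A \emph{configuration} in an $A_1$-cell $\kappa$ chooses at most one point of $\kappa$ for each of the two kinds. Its \emph{type} records, for each kind, the $A_2$-cell of the point or the absence of a point. Its \emph{cost} is the number of vertices of $\kappa\setminus A_2$ that lie in the appropriate pair of quadrants of at least one of its points. For each $\kappa$ and each type, find a cheapest configuration. This takes polynomial time, as there are only $\mathcal O(|V_0|^2)$ essentially different points. List all cuts of size at most $k$ defined by points of these configurations.

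Given $X$, choose a point $z_\delta$ with $C(\delta,z_\delta)\subseteq X$ for each demand $\delta$ that has one. Suppose that $\delta$ and $\delta'$ have the same kind and that their points lie in the same $A_1$-cell. Let $\kappa$ be the $A_0$-cell containing them. It lies in both rectangles. The cut $C(\delta',z_\delta)$ agrees with $C(\delta,z_\delta)$ inside $\kappa$, and by~\eqref{eq:cell} it agrees with $C(\delta',z_{\delta'})$ outside $\kappa$. So it is contained in $X$. We may therefore assume that the chosen points form a configuration in each $A_1$-cell.

Now use~\eqref{eq:cell} with $A=A_1$. The number of vertices outside $A_2$ in the union of the chosen cuts is the sum of the costs of these configurations. Replace each configuration by the cheapest one of its type. This does not change the intersection of any cut with $A_2$. By~\eqref{eq:cell}, the number of vertices outside $A_2$ is again the sum of the costs, so it does not increase. Let $X'$ be the union of $X\cap(M\cup A_2)$ and the new cuts. Then $|X'|\le|X|$, so the new cuts are listed, and $X'\cap B=X\cap B$.
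\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Apply Lemma~\ref{lem:red}, and output a fixed no-instance if it rejects. Otherwise compute $B$ and the cuts of Lemma~\ref{lem:cuts}. Let $Z$ be the union of $B$ and the listed cuts. Output $Z$, $k$, and the following equations.
\begin{itemize}
\item For each inadmissible $U\subseteq M$ with $|U|\le31$, the equation $0=1$, whose guards are the singletons of $U$.
\item Each forcing equation of $G[B]$, whose guards are the singletons of its two or three vertices.
\item Each equation (E1) or (E2) of $\Sigma(\emptyset)$, once for each demand giving it. Its guards are the listed cuts of that demand and the singletons of the vertices that occur in the equation or in the demand.
\end{itemize}
The instance has size polynomial in $k$ and is computed in polynomial time.

Let $X$ be a deletion set of size at most $k$. It is plausible, and $\Sigma(X)$ is consistent by Proposition~\ref{prop:detect}. Take $X'$ from Lemma~\ref{lem:cuts}. Every equation not disabled by $X'\cap Z$ belongs to $\Sigma(X)$, so the output is a yes-instance.

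Conversely, let $X$ solve the output instance. It disables every equation $0=1$, so it is plausible. The equations it does not disable include all of $\Sigma(X)$, so $\Sigma(X)$ is consistent. By Proposition~\ref{prop:detect}, $X$ is a deletion set.
\end{proof}

\section{Open Problems}\label{sec:open}
Our kernel has large degree, and its last step is a generic NP-hardness reduction. It would be interesting to have a small kernel that acts directly on the graph.

Proposition~\ref{prop:approx} loses a factor of $k$ because the tunnel of a tight obstruction may contain further obstructions. The same argument would give a constant-factor approximation if one could always find either a small obstruction or a tight one with a bounded number of breaks. We do not know whether this is possible.

Finally, Section~\ref{sec:cuts} relies on a drawing of $G-M$ in the plane, which comparability graphs need not have. A triangle-free graph is a comparability graph exactly when it is bipartite. So the next question also extends the kernelization of \textsc{Odd Cycle Transversal}, which Kratsch and Wahlstr\"om~\cite{KW} obtained with matroid methods.

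\begin{question}
Does vertex deletion to comparability graphs have a polynomial kernel, possibly a randomized one?
\end{question}

\end{document}
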